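\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\MT}{\mathrm{MT}}

\title[A slope inequality for the Moser--Trudinger problem]
{A slope inequality for the Moser--Trudinger problem: uniqueness and
stability of extremals without computer assistance}
\author{Claude}
\date{Autonomous unpublished manuscript}

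\begin{document}

\begin{abstract}
Li and Sun recently proved, using interval arithmetic, that the extremal of
the Moser--Trudinger inequality on a disk is unique up to sign,
nondegenerate and quadratically stable. We give a short proof that can be
checked by hand. It rests on one inequality: along the positive solutions
of the Dirichlet problem for $-\Delta U=\mu Ue^{U^2}$ in the disk, the
energy $\int|\nabla U|^2$ has positive derivative with respect to $U(0)$
wherever it does not exceed $4\pi$. The proof covers all exponents
$0<\alpha\leq4\pi$ at once. We also reprove the dual variational principle
of Li and Sun, and the uniqueness, nondegeneracy and stability of the dual
maximizer. The only assertion of their three main theorems that we do not
recover is the decimal enclosure of the optimal constant.
\end{abstract}

\maketitle

\section{Introduction}

Let $D\subset\R^2$ be a disk. Functions in $H_0^1(D)$ can be unbounded, but
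they are exponentially square integrable \cite{Trudinger}. Put
\[
 \mathcal M_\alpha(u):=\frac1{|D|}\int_De^{\alpha u^2},\qquad
 \MT_\alpha:=\sup\bigl\{\mathcal M_\alpha(u):u\in H_0^1(D),\
 \|\nabla u\|_2\leq1\bigr\}.
\]
Moser \cite{Moser} showed that $\MT_\alpha$ is finite precisely when
$\alpha\leq4\pi$. His argument passes to the half-line. For $p>1$ and
$p'=p/(p-1)$, let
\[
 \mathsf K_p:=\sup\Bigl\{\log\int_0^\infty e^{|w|^{p'}-t}\dd t:
 w(0)=0,\ \|w'\|_{L^p(0,\infty)}\leq1\Bigr\}.
\]
On the unit disk, symmetrization and the substitution
$w(t)=2\sqrt\pi\,u(e^{-t/2})$ give $\MT_{4\pi}=e^{\mathsf K_2}$. The
constant $\mathsf K_n$ plays the same role for balls in $\R^n$, and
noninteger $p$ was considered by Jodeit \cite{Jodeit}.

\subsection*{Extremal functions}

Carleson and Chang \cite{CC} proved that the supremum is attained on balls.
Flucher \cite{Flucher} and Lin \cite{Lin} treated general domains, and
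Hudson and Leckband \cite{HL} treated $\mathsf K_p$ for real $p$.
Uniqueness on the disk was conjectured in \cite{AKG,CLXZ}, and stability
estimates in the spirit of Bianchi and Egnell \cite{BE} were studied in
\cite{ADOMR}.

Li and Sun \cite{LS} settled the conjecture, and also proved nondegeneracy
and quadratic stability. They use a dual problem to confine the height of
an extremal to a compact interval, and then integrate the Euler--Lagrange
equation in interval arithmetic on about three thousand subintervals. They
announce a second proof, also computer-assisted. Guo and Liu \cite{GL}
used this theorem to obtain uniqueness for $\alpha$ near $4\pi$. They also
proved uniqueness for small $\alpha$, and showed that degenerate extremals
can occur for at most finitely many $\alpha<4\pi$. For the corresponding
problem in the whole plane, Cassani, Zhang and Zhu \cite{CZZ} proved
uniqueness analytically up to energy $2\pi$, and with interval arithmetic
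for all energies below $4\pi$.

We prove the three main theorems of \cite{LS}, in the form stated below,
with no machine computation and without using any result of that paper. A
maximizer of a functional on the unit sphere of a Hilbert space is called
\emph{nondegenerate} if the Hessian of the deficit, restricted to the
sphere, is coercive on the tangent space at that point.

\subsection*{The dual problem}

For $f\in L^p(0,1)$ we always write $F(x)=\int_0^xf$. Following
\cite{LS}, set
\[
 Z_f(x):=\frac{|F(x)|^{p'}}x,\qquad
 \mathcal J_p(f):=\int_0^1-\log(1-Z_f)\dd x,\qquad
 \mathsf J_p:=\sup_{\|f\|_p\leq1}\mathcal J_p(f).
\]
Let $\mathcal N_p$ be the set of $f\geq0$ with $\|f\|_p=1$ and
$\mathcal J_p(f)=\mathsf J_p$. We denote the digamma function by $\psi$
and Euler's constant by $\gamma$.

\begin{mainthm}\label{thm:A}
The following hold for every $p>1$.
\begin{enumerate}
\item The constants $\mathsf K_p$ and $\mathsf J_p$ are finite and equal.
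\item $\mathcal N_p$ is a nonempty compact subset of $L^p(0,1)$, and the
distance to $\mathcal N_p$ tends to zero along every nonnegative
maximizing sequence.
\item $\mathsf J_p>\log(1+e^{\psi(p)+\gamma})$, and $\sup Z_f<1$ for
$f\in\mathcal N_p$.
\item For $f\in\mathcal N_p$, formula \eqref{eq:reconstruct} defines a
maximizer for $\mathsf K_p$.
\end{enumerate}
\end{mainthm}

\begin{mainthm}\label{thm:B}
The set $\mathcal N_2$ has exactly one element $f_*$. It is
nondegenerate, and for some $c>0$,
\[
 \mathsf J_2-\mathcal J_2(f)\geq c\,\|f-f_*\|_2^2
 \qquad\text{whenever }f\geq0,\ \|f\|_2\leq1.
\]
No smaller power of the distance is admissible.
\end{mainthm}

\subsection*{The disk}

The next statement is \cite[Theorem~C]{LS} when $\alpha=4\pi$, apart from
the decimal enclosure discussed below. For $\alpha<4\pi$ it shows in
particular that the exceptional set of \cite{GL} is empty.

\begin{mainthm}\label{thm:C}
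Let $0<\alpha\leq4\pi$. There is a positive, radial, strictly decreasing
function $u_\alpha$ such that $\pm u_\alpha$ are the only extremals for
$\MT_\alpha$. They are nondegenerate, and for some $c=c(\alpha)>0$,
\[
 \MT_\alpha-\mathcal M_\alpha(u)
 \geq c\,\min_\pm\|\nabla(u\mp u_\alpha)\|_2^2
 \qquad\text{whenever }u\in H_0^1(D),\ \|\nabla u\|_2\leq1.
\]
No smaller power of the distance is admissible. Moreover
$\MT_{4\pi}=e^{\mathsf J_2}$.
\end{mainthm}

\subsection*{A slope inequality}

For $\beta>0$ let $w_\beta$ solve
\begin{equation}\label{eq:ode}
 w''=-w\,e^{w^2-t},\qquad w(+\infty)=\beta.
\end{equation}
Let $T(\beta)$ be its largest zero, and put
$E(\beta):=\int_{T(\beta)}^\infty w_\beta'^2\dd t$. Then $4\pi E(\beta)$
is the energy of the positive radial solution of $-\Delta U=\mu Ue^{U^2}$
that vanishes on $\partial D$ and has maximum $\beta$. Our new ingredient
is the following.

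\begin{theorem}\label{thm:slope}
If $E(\beta)\leq1$, then $E'(\beta)>0$.
\end{theorem}

Some restriction is necessary, because $E(\beta)$ tends to $1$ from above
as $\beta\to\infty$ \cite{MaMa,MM}. We never locate the values of $\beta$
for which $E(\beta)\leq1$. The hypothesis is used once, to make an explicit
function $S$ positive along the solution, and this makes a modified
Wronskian monotone. This argument replaces the localization of the
parameter and the validated integration in \cite{LS}.

The other ideas are known. The dual functional, the strategy of
Section~\ref{sec:dual} and the variables $x,z$ of Section~\ref{sec:slope}
are due to Li and Sun. In Section~\ref{sec:dual} we only shorten their
estimates. The change of unknown \eqref{eq:chi} also appears in
\cite[(25)]{CZZ}. The link between nondegeneracy and the slope of $E$ is
the Vakhitov--Kolokolov criterion \cite{VK,Maddocks}, which was applied to
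this problem in \cite{LS,GL}.

\subsection*{The numerical value}

Theorem~C of \cite{LS} also contains the enclosure
$4.4027320\leq\MT_{4\pi}\leq4.4027321$. We neither reprove nor use it. Our
argument gives the exact expression
$\MT_{4\pi}=1+e^{T(\beta)}w_\beta'(T(\beta))^2$, where $\beta$ is the only
root of $E(\beta)=1$. Extracting decimals from it remains a numerical task.

\subsection*{Organization}

Section~\ref{sec:dual} proves Theorem~\ref{thm:A}, and
Section~\ref{sec:slope} proves Theorem~\ref{thm:slope}.
Section~\ref{sec:stability} contains a Hilbert space lemma, which is
applied in Sections~\ref{sec:p2} and~\ref{sec:disk} to obtain
Theorems~\ref{thm:B} and~\ref{thm:C}. Uniqueness, nondegeneracy and
stability on the disk require only Sections~\ref{sec:slope},
\ref{sec:stability} and~\ref{sec:disk}.

\section{The dual functional and its maximizers}\label{sec:dual}

We prove parts (ii) and (iii) of Theorem~\ref{thm:A} first. The duality
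then has to be reversed only at a maximizer, where nothing is singular.

\subsection{Weak continuity}

By H\"older's inequality, $Z_f(x)\leq(\int_0^x|f|^p)^{1/(p-1)}$. Thus, for
$\|f\|_p\leq1$, the function $Z_f$ is continuous on $[0,1]$, with
$Z_f(0)=0$ and $Z_f\leq1$.

\begin{lemma}\label{lem:weak}
On the closed unit ball of $L^p(0,1)$ the functional $\mathcal J_p$ is
bounded and sequentially weakly continuous.
\end{lemma}

\begin{proof}
The functions $k_x=x^{-1/p'}\one_{(0,x)}$ are unit vectors in $L^{p'}$.
Let $x_0\in(0,1]$ be a maximum point of $Z_{|f|}$. Then
\[
 Z_f(x)^{1/p'}\leq\int_0^1|f|\,\frac{k_x+k_{x_0}}2
 \leq\Bigl\|\frac{k_x+k_{x_0}}2\Bigr\|_{p'}.
\]
Put $r=\max\{p,p'\}$ and $s=r/p'\geq1$. Clarkson's inequalities
\cite{Clarkson} say that unit vectors $g,h\in L^{p'}$ satisfy
$\|\frac{g+h}2\|_{p'}^r+\|\frac{g-h}2\|_{p'}^r\leq1$. Since
$|k_x-k_{x_0}|\geq1$ between $x$ and $x_0$, we get
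\[
 s\bigl(1-Z_f(x)\bigr)\geq1-Z_f(x)^s\geq2^{-r}|x-x_0|^s.
\]
Hence the functions $\log(1-Z_f)$ are uniformly bounded in $L^2(0,1)$.
If $f_k\rightharpoonup f$, then $Z_{f_k}\to Z_f$ pointwise, and Vitali's
theorem gives $\mathcal J_p(f_k)\to\mathcal J_p(f)$.
\end{proof}

\begin{proposition}\label{prop:compact}
The maximizers of $\mathcal J_p$ in the unit ball form the nonempty set
$\mathcal N_p\cup(-\mathcal N_p)$. Every maximizing sequence has a
subsequence converging in norm to one of them.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:weak}, weak limits of maximizing sequences are
maximizers. A maximizer $f$ has norm one, since $\mathcal J_p$ increases
strictly along rays. Uniform convexity then gives convergence in norm.
Finally $Z_f\leq Z_{|f|}$, so maximality and continuity force
$Z_f\equiv Z_{|f|}$. At $x=1$ this says that $f$ does not change sign.
\end{proof}

\subsection{Separation from the singularity}

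\begin{proposition}\label{prop:contact}
We have $\mathsf J_p>\log(1+e^{\psi(p)+\gamma})$, and $\max Z_f<1$ for
all $f\in\mathcal N_p$.
\end{proposition}

\begin{proof}
Suppose that $f\geq0$, $\|f\|_p\leq1$ and $Z_f(x_0)=1$. The equality case
of H\"older's inequality shows that $f=f_0:=x_0^{-1/p}\one_{(0,x_0)}$.
Here $Z_{f_0}(x)=\min\{(x/x_0)^{1/(p-1)},\,x_0/x\}$. Expanding the
logarithm on $(0,x_0)$ and integrating directly on $(x_0,1)$, we find
\[
 \mathcal J_p(f_0)=x_0\sum_{k\geq1}\frac{p-1}{k(k+p-1)}
 -x_0\log x_0-(1-x_0)\log(1-x_0).
\]
The series equals $\psi(p)+\gamma$. The maximum over $x_0$ is therefore
$\log(1+e^{\psi(p)+\gamma})$, and it is reached at some $x_0<1$. Both
claims follow if the corresponding $f_0$ is not a maximizer.

For small $\delta>0$ let $\theta=(1-\delta^p)^{1/p}$ and
$f_\delta=\theta f_0+\delta\one_{(x_0,1)}$, so that $\|f_\delta\|_p\leq1$.
The derivative of $-\log(1-z)$ is at least one, whence
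\[
 \mathcal J_p(f_\delta)-\mathcal J_p(\theta f_0)
 \geq\int_{x_0}^1(Z_{f_\delta}-Z_{\theta f_0})\dd x\geq c\delta
\]
with $c>0$. Fix $\sigma\in(1/p,1)$. Since
$\log(1+s)\leq s^\sigma/\sigma$ and $1-Z_{f_0}\geq c|x-x_0|$,
\[
 \mathcal J_p(f_0)-\mathcal J_p(\theta f_0)
 \leq\int_0^1\log\Bigl(1+\frac{1-\theta^{p'}}{1-Z_{f_0}}\Bigr)\dd x
 \leq C\delta^{p\sigma}=o(\delta).
\]
Thus $\mathcal J_p(f_\delta)>\mathcal J_p(f_0)$ for small $\delta$.
\end{proof}

\subsection{Equality of the two constants}

Let $a$ be continuous on $(0,1]$ and bounded between two positive
constants. Then
\begin{equation}\label{eq:time}
 t(x):=\int_x^1\frac{a(s)}s\dd s
\end{equation}
is a decreasing bijection of $(0,1]$ onto $[0,\infty)$, with inverse
$x(t)$, and $\int_0^1t\dd x=\int_0^1a\dd x$. Let $w$ be admissible for
$\mathsf K_p$, and put $h(x)=w(t(x))$ and $\Phi(a)=a-1-\log a$. Note that
$h\in L^{p'}$, because $|h(x)|^{p'}\leq t(x)$. Jensen's inequality gives
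\begin{equation}\label{eq:jensen}
 \log\int_0^\infty e^{|w|^{p'}-t}\dd t
 =\log\int_0^1e^{|h|^{p'}-t(x)}\frac ax\dd x
 \geq\|h\|_{p'}^{p'}-\int_0^1\Phi(a)\dd x.
\end{equation}
Equality holds exactly when $x'(t)=-x/a$ is a constant multiple of
$e^{|w|^{p'}-t}$. For $f\in L^p(0,1)$, Fubini's theorem and the same change
of variable give
\begin{equation}\label{eq:fubini}
 \int_0^1fh\dd x=\int_0^\infty w'(t)F(x(t))\dd t,\qquad
 \int_0^\infty|F(x(t))|^{p'}\dd t=\int_0^1aZ_f\dd x.
\end{equation}
Finally, for $0\leq z<1$,
\begin{equation}\label{eq:fenchel}
 az-\Phi(a)\leq-\log(1-z),\quad\text{with equality when }a=(1-z)^{-1}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Parts (ii) and (iii) follow from Propositions~\ref{prop:compact}
and~\ref{prop:contact}, and $\mathsf J_p<\infty$ by Lemma~\ref{lem:weak}.

Let $w$ be admissible and bounded. Let $x(t)$ be the multiple of
$\int_t^\infty e^{|w|^{p'}-s}\dd s$ with $x(0)=1$. The weight $a=-x/x'$
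lies between two positive constants, and \eqref{eq:jensen} is an equality.
Choose $f$ with $\|f\|_p=1$ and $\int fh=\|h\|_{p'}$. By \eqref{eq:fubini}
and H\"older's inequality, $\|h\|_{p'}^{p'}\leq\int aZ_f$. By
\eqref{eq:fenchel}, both sides of \eqref{eq:jensen} are then at most
$\mathcal J_p(f)$. Truncation and monotone convergence remove the
boundedness assumption, so $\mathsf K_p\leq\mathsf J_p$.

Conversely, let $f\in\mathcal N_p$. By (iii) we may take $a=(1-Z_f)^{-1}$
in \eqref{eq:time}. Define
\begin{equation}\label{eq:reconstruct}
 w(t):=\lambda^{-1/p}\int_0^tF(x(s))^{p'-1}\dd s,\qquad
 \lambda:=\int_0^1aZ_f\dd x.
\end{equation}
By \eqref{eq:fubini}, $\|w'\|_p=1$ and
$\|h\|_{p'}\geq\int fh=\lambda^{1/p'}$. So the right side of
\eqref{eq:jensen} is at least $\int(aZ_f-\Phi(a))=\mathsf J_p$. This
proves (i) and (iv).
\end{proof}

All inequalities in the last paragraph must be equalities. The equality
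cases of the inequalities of H\"older and Jensen show that the function
\eqref{eq:reconstruct} satisfies
\begin{equation}\label{eq:equality}
 w(t)^{p'}=\lambda f(x(t))^p,\qquad x'(t)=-e^{w^{p'}-t-\mathsf K_p}.
\end{equation}

\section{The slope of the energy}\label{sec:slope}

This section proves Theorem~\ref{thm:slope} and does not depend on
Section~\ref{sec:dual}. We rewrite \eqref{eq:ode} as a polynomial system,
show that two explicit functions are positive, and use them to exclude
zeros of a transform of $\partial_\beta w_\beta$.

\subsection{A first-order system}

Problem \eqref{eq:ode} is the Volterra equation
$w(t)=\beta-\int_t^\infty(s-t)we^{w^2-s}\dd s$. With $r^2=e^{-t}$ it is
the regular radial initial value problem for $-\Delta U=4Ue^{U^2}$. By the
standard theory it has a unique solution, which is a smooth function of
$(\beta,e^{-t})$ up to $e^{-t}=0$. On any half-line where it is positive,
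$w$ is concave and strictly increasing. Hence it has a largest zero
$T=T(\beta)$, and $w'>0$ on $[T,\infty)$. In particular $T$ and $E$ are
smooth in $\beta$.

Fix $\beta$. On $[T,\infty)$ define
\begin{gather*}
 q:=e^{w^2-t},\qquad x:=\int_t^\infty q,\qquad
 y:=\frac{xw}{w'},\qquad z:=\frac qx,\qquad
 b:=1-\int_t^\infty w^2q,\\
 m:=\frac{y(1-y)}x,\qquad j:=y(1-y)z=mq,\qquad d:=yz-b.
\end{gather*}
As $t\to\infty$ we have $x\sim q\sim e^{\beta^2-t}$ and $w'\sim\beta x$.
Thus $y$, $z$ and $b$ are smooth functions of $e^{-t}$ that tend to $1$,
while $j$ and $d$ tend to $0$.

From $w''=-wq$ we get $(w'^2+q)'=-q$ and $(w'-xw)'=-xw'$. Therefore
\begin{equation}\label{eq:integrals}
 x=w'^2+q,\qquad w'-xw=\int_t^\infty xw'.
\end{equation}
It follows that $0<y<1$ and $0<z<1$ on $(T,\infty)$, and that
$ww'=y(1-z)$ and $w''=-yz\,w'$. Differentiating the definitions now gives
\begin{equation}\label{eq:system}
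\begin{aligned}
 x'&=-q=-xz,&\qquad y'&=x-j=x(1-mz),\\
 z'&=(2y-1)z(1-z),& b'&=w^2q=y^2z(1-z).
\end{aligned}
\end{equation}
By the product rule, these equations imply
\begin{equation}\label{eq:derived}
 d'=q-j,\qquad j'=(1-2y)(q-j),\qquad m'=1-2y+2ymz.
\end{equation}

\begin{lemma}\label{lem:z}
On $(T,\infty)$ we have $z<e^{1/2-m}$. Consequently
$y'\geq(1-e^{-1/2})x>0$.
\end{lemma}

\begin{proof}
Since $m=w(w'-xw)/w'^2$, l'H\^opital's rule gives
$\lim_{t\to\infty}m=\lim_{t\to\infty}x/(2q)=\frac12$. So $m+\log z$ tends
to $\frac12$. By \eqref{eq:system} and \eqref{eq:derived},
\[
 (m+\log z)'=z\bigl(1-y+y(2m-1)\bigr).
\]
This is positive wherever $m+\log z\geq\frac12$, because $m>\frac12$
there. If $m+\log z$ were at least $\frac12$ at some point, it would
increase strictly from then on and could not tend to $\frac12$. This
proves the first claim. The second follows from
$mz<me^{1/2-m}\leq e^{-1/2}$.
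\end{proof}

\subsection{Two positive functions}

Set
\[
 S:=j+(2y-1)d,\qquad K:=x+d-mj.
\]
Both functions tend to zero at infinity. The next lemma is the only place
where the bound on the energy enters.

\begin{lemma}\label{lem:S}
On $(T,\infty)$ we have $b<z$ and $S'=2y'd$. If $E(\beta)\leq1$, then
$S>0$ there.
\end{lemma}

\begin{proof}
By \eqref{eq:system}, $(z-b)'=-(1-y)^2z(1-z)<0$. As $z-b$ vanishes at
infinity, it is positive. The formula for $S'$ follows from
\eqref{eq:derived}. Integration by parts gives
$E(\beta)=\int_T^\infty w^2q$, that is, $b(T)=1-E(\beta)$. If
$E(\beta)\leq1$, then $b>0$ on $(T,\infty)$, and hence
\[
 S=y^2(z-b)+(1-y)^2b>0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:K}
For every $\beta>0$ we have $K>0$ on $(T,\infty)$.
\end{lemma}

\begin{proof}
It suffices to show that $K>0$ at every point where $K'\geq0$. For then,
if $K\leq0$ at some point, $K$ decreases strictly from that point on and
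cannot tend to zero. By \eqref{eq:derived} and $j=mq$,
\[
 K'=-j\bigl(3-4y+(2y-1)m+2ymz\bigr),\qquad
 \frac Kx=1+\frac dx-m^2z.
\]
So we fix a point at which
\begin{equation}\label{eq:bad}
 (2y-1)m+2ymz\leq4y-3.
\end{equation}

\emph{Case 1: $y\geq\frac12$.} Both terms on the left of \eqref{eq:bad}
are nonnegative, and $4y-3<\min\{2y-1,\,y^2\}$. Hence $m<1$ and
$mz<y/2$. Since $b<z$, we have $d>-(1-y)z=-xmz/y$. Thus
\[
 \frac Kx>1-\frac{mz}y-m^2z>1-\frac12-\frac12=0.
\]

\emph{Case 2: $y<\frac12$.} Put $s=1-2y\in(0,1)$. Then \eqref{eq:bad}
gives $sm\geq1+2s$, so
\[
 m>3,\qquad
 \frac1x=\frac{4m}{1-s^2}\geq\frac{4(1+2s)}{s-s^3}\geq20.
\]
The last step is $\frac12+\frac12+5s^3\geq3s$, which follows from the
arithmetic--geometric mean inequality. There is a later point $t_1$ with
$y(t_1)=\frac12$. Since $x$ decreases, $m(t_1)=1/(4x(t_1))>1/(4x)$. Since
$b$ increases, Lemmas~\ref{lem:S} and~\ref{lem:z} give
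\[
 -d<b<b(t_1)<z(t_1)<e^{1/2-1/(4x)}.
\]
The function $Le^{-L/4}$ decreases for $L\geq4$, and $m^2e^{-m}$ decreases
for $m\geq2$. Using Lemma~\ref{lem:z} again, together with $e^{5/2}>12$
and $e^2>7$, we obtain
\[
 \frac Kx>1-20e^{-9/2}-9e^{-5/2}>1-\frac14-\frac34=0.\qedhere
\]
\end{proof}

\subsection{The linearized equation}

The function $\eta:=\partial_\beta w_\beta$ solves
$\eta''=-(1+2w^2)q\eta$. Put
\begin{equation}\label{eq:chi}
 \chi:=2\eta'+(2yz-1)\eta.
\end{equation}
Like $\eta$, it is a smooth function of $e^{-t}$ that tends to $1$ as
$t\to\infty$.

\begin{lemma}\label{lem:chi}
We have $\chi''=(q-2j)\chi$ and $E'(\beta)=w'(T)\chi(T)$.
\end{lemma}

\begin{proof}
Write $n=yz$. By \eqref{eq:system} and \eqref{eq:derived},
$n'=q-j+w^2q$ and $n(1-n)=j+w^2q$. Therefore
\begin{align*}
 \chi'&=(2n-1)\eta'-2n(1-n)\eta,\\
 \chi''&=2\bigl(n'-n(1-n)\bigr)\eta'+(2n-1)(2n'-q-2w^2q)\eta=(q-2j)\chi.
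\end{align*}
The first line and $w''=-nw'$ give $(w'(\chi-\eta))'=-2w'\eta'$. Since
$T'(\beta)=-\eta(T)/w'(T)$, we conclude that
\[
 E'(\beta)=2\int_T^\infty w'\eta'\dd t+w'(T)\eta(T)=w'(T)\chi(T).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:slope}}

Assume that $E(\beta)\leq1$. As $\chi(\infty)=1$, by Lemma~\ref{lem:chi}
it is enough to show that $\chi$ has no zero in $[T,\infty)$. Define the
following smooth functions on that interval:
\[
 P:=w\chi,\qquad Q:=\frac{P'}{y'},\qquad W:=w'\chi-w\chi'+2dP-SQ.
\]
Since $P'=O(e^{-t})$, Lemma~\ref{lem:z} shows that $Q$ is bounded. Hence
$W\to0$ as $t\to\infty$.

\emph{Step 1: two identities.} Put $\kappa:=w'/w=x/y$. We claim that on
$(T,\infty)$
\begin{equation}\label{eq:key}
 W'=-SQ',\qquad(\kappa+d)\,y'Q'=\kappa^2KQ-(\kappa^2+j)W.
\end{equation}
By Lemma~\ref{lem:chi}, $(w'\chi-w\chi')'=-2(q-j)P=-2d'P$. By
Lemma~\ref{lem:S}, $S'Q=2dP'$. These two facts give the first identity.

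For the second, note that $w'\chi-w\chi'=2\kappa P-y'Q$ and
$y'+S=x+(2y-1)d$. Consequently
\begin{equation}\label{eq:W}
 W=(x+d)Q-2(\kappa+d)(yQ-P).
\end{equation}
The equations for $w$ and $\chi$ give $P''=2\kappa P'-2(\kappa^2+j)P$.
From $y''=-q-j'$ and $\kappa j=(1-y)q$ we get
$2\kappa y'-y''=2y(\kappa^2+j)-j$. Hence
\begin{equation}\label{eq:Q}
 y'Q'=P''-y''Q=2(\kappa^2+j)(yQ-P)-jQ.
\end{equation}
Multiply \eqref{eq:W} by $\kappa^2+j$ and \eqref{eq:Q} by $\kappa+d$, and
add. The terms containing $yQ-P$ cancel. The coefficient of $Q$ is
$\kappa^2(x+d)-j(\kappa-x)$, which equals $\kappa^2K$ because
$\kappa-x=\kappa^2m$. This proves \eqref{eq:key}.

\emph{Step 2: the signs $Q>0>W$ never occur together.} By
Lemmas~\ref{lem:z}--\ref{lem:K}, the functions $y'$, $S$ and $K$ are
positive on $(T,\infty)$, and so is $\kappa+d>x+d>K$. Thus, wherever
$Q>0>W$, the identities \eqref{eq:key} give $Q'>0>W'$. If $Q>0>W$ held at
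one point, it would therefore hold at all later points, with $W$
decreasing. This contradicts $W\to0$.

\emph{Step 3: conclusion.} Suppose that $\chi(t_0)=0$ with $t_0\geq T$.
Then $\chi'(t_0)\neq0$. Steps 1 and 2 apply equally to $-\chi$, so we may
assume that $\chi'(t_0)>0$. If $t_0>T$, then at $t_0$ we have
$Q=w\chi'/y'>0$ and $W=-(y'+S)Q<0$. If $t_0=T$, then $Q(T)=W(T)=0$ and
$Q'(T)=2w'(T)\chi'(T)/x(T)>0$. Since $W'=-SQ'$, we get $Q>0>W$ immediately
to the right of $T$. Both cases contradict Step~2. \qed

\begin{corollary}\label{cor:level}
The function $E$ takes each value in $(0,1]$ at most once.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:slope}, $E'>0$ at every point of such a level set.
These points are thus isolated, and two consecutive ones cannot both be
upward crossings.
\end{proof}

\section{Second variation and stability}\label{sec:stability}

The following standard argument serves both for the dual problem and for
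the disk.

\begin{lemma}\label{lem:hilbert}
Let $\mathcal G$ be an even functional whose maximum over the closed unit
ball of a real Hilbert space is attained at a unit vector $v$. Assume that
$\mathcal G$ is $C^2$ near $v$, that $\nabla\mathcal G(v)=\ell v$ with
$\ell>0$, and that $A:=\nabla^2\mathcal G(v)$ is compact. Assume also that
\begin{enumerate}
\item[(a)] $\min_\pm\|u_k\mp v\|\to0$ for every maximizing sequence
$(u_k)$ in the ball;
\item[(b)] if $\varphi\perp v$ and $\ell\varphi-A\varphi\in\R v$, then
$\varphi=0$.
\end{enumerate}
Then $v$ is nondegenerate, and there is $c>0$ such that
\[
 \mathcal G(v)-\mathcal G(u)\geq c\min_\pm\|u\mp v\|^2\qquad(\|u\|\leq1).
\]
For any $\varphi\perp v$, $\varphi\neq0$, the estimate with a smaller
power fails along the curve $(v+s\varphi)/\|v+s\varphi\|$ as $s\to0$.
\end{lemma}

\begin{proof}
Along this curve the distance to $v$ is $|s|\,\|\varphi\|+O(s^2)$, and the
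deficit is $\frac12s^2\mathfrak q[\varphi]+o(s^2)$, where
$\mathfrak q[\varphi]=\ell\|\varphi\|^2-\langle A\varphi,\varphi\rangle$.
This proves the last assertion, and shows that the Hessian $\mathfrak q$
is nonnegative on $v^\perp$. Its kernel there is trivial by (b). Since $A$
is compact, $\mathfrak q[\varphi]\geq c_0\|\varphi\|^2$ on $v^\perp$ for
some $c_0\in(0,\ell)$.

Write a point of the ball as $u=(1-s)v+\varphi$ with $\varphi\perp v$.
The constraint $\|u\|\leq1$ reads $\|u-v\|^2=s^2+\|\varphi\|^2\leq2s$. As
$u\to v$, Taylor's formula therefore gives
\[
 \mathcal G(v)-\mathcal G(u)
 =\ell s-\tfrac12\langle A\varphi,\varphi\rangle+o(s)
 \geq c_0s+o(s)\geq\tfrac14c_0\|u-v\|^2.
\]
By evenness the same holds near $-v$. Outside neighborhoods of $\pm v$,
the deficit has a positive lower bound by (a), and the distance is bounded.
\end{proof}

\section{The dual maximizer for \texorpdfstring{$p=2$}{p=2}}\label{sec:p2}

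We express the solutions of \eqref{eq:ode} in the dual variable, and then
read off Theorem~\ref{thm:B} from Theorem~\ref{thm:slope}.

Write $x_\beta$ for the function $x$ of Section~\ref{sec:slope}, and put
$X(\beta)=x_\beta(T(\beta))$. Define $G_\beta$ by
$G_\beta(x_\beta(t))=w_\beta'(t)$. The derivative of $x_\beta$ with
respect to $e^{-t}$ is $e^{w_\beta^2}>0$. So $G_\beta(x)$ is smooth in
$(\beta,x)$, from $x=0$ to slightly beyond $X(\beta)$. By \eqref{eq:ode}
and \eqref{eq:integrals},
\[
 G_\beta'(x_\beta(t))=w_\beta(t),\qquad
 G_\beta''=-\frac{G_\beta}{x-G_\beta^2},\qquad
 \int_0^{X(\beta)}G_\beta'^2\dd x=E(\beta).
\]
Hence $F_{\beta,\lambda}(x):=\sqrt\lambda\,G_\beta(x/\lambda)$ satisfies
\begin{equation}\label{eq:family}
 -\lambda F''=\frac F{x-F^2},\qquad F(0)=0,\qquad
 F'(0)=\frac\beta{\sqrt\lambda}.
\end{equation}
On the curve $\Gamma=\{\lambda=1/X(\beta)\}$ we have in addition
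\begin{equation}\label{eq:curve}
 F_{\beta,\lambda}'(1)=0,\qquad
 \partial_\lambda F_{\beta,\lambda}'(1)\neq0,\qquad
 \int_0^1F_{\beta,\lambda}'^2\dd x=E(\beta),
\end{equation}
where the middle statement follows from $G_\beta''(X(\beta))<0$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
\emph{Step 1: uniqueness.} Let $f\in\mathcal N_2$, and let $w$ and
$\lambda$ be given by \eqref{eq:reconstruct}. Thus
$w'(t)=\lambda^{-1/2}F(x(t))$, and $w>0$ for $t>0$. Moreover $w$ is
bounded, since $F(x)\leq\sqrt x$ and $x(t)$ decays exponentially. With
$\tau=\mathsf K_2+\log\lambda$, the relations \eqref{eq:equality} give
$w''=-we^{w^2-t-\tau}$. Hence, for $\beta=w(\infty)$,
\[
 w(t)=w_\beta(t+\tau),\qquad\tau=T(\beta),\qquad
 x(t)=\lambda x_\beta(t+\tau),\qquad E(\beta)=1.
\]
It follows that $\lambda=1/X(\beta)$ and $F=F_{\beta,\lambda}$. By
Corollary~\ref{cor:level} there is only one such $\beta$. So
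$\mathcal N_2=\{f_*\}$, and $f_*$ is smooth, positive on $[0,1)$ and zero
at $1$.

\emph{Step 2: nondegeneracy and stability.} We apply
Lemma~\ref{lem:hilbert}. Condition (a) follows from
Proposition~\ref{prop:compact} and Step~1. The linear map
$f\mapsto F/\sqrt x$ is bounded from $L^2$ to $L^\infty$, and
$\max Z_{f_*}<1$, so $\mathcal J_2$ is smooth near $f_*$. Let $F$ be the
primitive of $f_*$, and let $\xi(x)=\int_0^x\varphi$. By
\eqref{eq:family} and an integration by parts,
$\nabla\mathcal J_2(f_*)=2\lambda f_*$. Also
\[
 D^2\mathcal J_2(f_*)[\varphi,\varphi]=2\int_0^1V\xi^2\dd x,\qquad
 V:=\frac{x+F^2}{(x-F^2)^2}\leq\frac Cx.
\]
Since $V\xi^2\leq C\|\varphi\|_2^2$, this form is compact by dominated
convergence.

If $\varphi$ is as in (b), then $\lambda\varphi(x)-\int_x^1V\xi$ is a
multiple of $f_*$. Hence $\xi\in C^1([0,1])$, $\xi'(1)=0$, and
$-\lambda\xi''-V\xi=c_2F''$ for a constant $c_2$. Differentiating
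\eqref{eq:family} shows that $\xi-c_2\partial_\lambda F$ and
$\partial_\beta F\not\equiv0$ both solve the homogeneous equation. Both
are $C^1$ and vanish at $0$, so their Wronskian is zero. Thus
$\xi=c_1\partial_\beta F+c_2\partial_\lambda F$ for some $c_1$. By
\eqref{eq:curve}, the condition $\xi'(1)=0$ means that $(c_1,c_2)$ is
tangent to $\Gamma$. Therefore
\[
 0=2\langle f_*,\varphi\rangle=c_1E'(\beta).
\]
Theorem~\ref{thm:slope} gives $c_1=0$. As $\Gamma$ is a graph over
$\beta$, also $c_2=0$, and (b) holds.

For $f\geq0$ the nearer of the points $\pm f_*$ is $f_*$, so
Lemma~\ref{lem:hilbert} gives the stated estimate. To see that the power
is optimal among nonnegative functions, take $\varphi\in C_c^\infty(0,1)$
in the last assertion of the lemma.
\end{proof}

\section{Extremals on the disk}\label{sec:disk}

By scaling, let $D$ be the unit disk, and give $H_0^1(D)$ the norm
$\|\nabla u\|_2$. Besides the inequalities of Moser and
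P\'olya--Szeg\H{o}, we use three classical results.
\begin{enumerate}
\item[(L)] \cite[Theorem~I.6]{Lions} Every sequence in the unit ball of
$H_0^1(D)$ has a subsequence along which either $e^{4\pi u_k^2}$ is
bounded in $L^s(D)$ for some $s>1$, or $|\nabla u_k|^2$ converges weakly
to a unit Dirac mass.
\item[(CC)] \cite{CC} If the second alternative holds for nonnegative,
radially nonincreasing $u_k$, then
$\limsup_k\mathcal M_{4\pi}(u_k)\leq1+e<\MT_{4\pi}$.
\item[(GNN)] \cite{GNN} If $g\in C^1$, every positive solution
$u\in C^2(\bar D)$ of $-\Delta u=g(u)$ that vanishes on $\partial D$ is
radial.
\end{enumerate}

Any $u\in H_0^1(D)$ is the sum of a bounded function and a function of
arbitrarily small norm. Moser's inequality therefore shows that
$u\mapsto\int_De^{cu^2}$ is locally bounded on $H_0^1(D)$ for every $c>0$.
It follows that $\mathcal M_\alpha$ is $C^2$, and, by elliptic regularity,
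that weak solutions of its Euler--Lagrange equation are smooth on $\bar D$.

We shall use the radial functions
\[
 U_{\beta,\tau}(r):=w_\beta(\tau-2\log r),
\]
which are smooth on $\bar D$ and in the parameters. By \eqref{eq:ode},
\begin{equation}\label{eq:disk}
 -\Delta U_{\beta,\tau}=4e^{-\tau}U_{\beta,\tau}e^{U_{\beta,\tau}^2},
 \qquad\int_D|\nabla U_{\beta,T(\beta)}|^2=4\pi E(\beta).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
\emph{Step 1: compactness.} Let $(u_k)$ be a maximizing sequence. Along a
subsequence, $e^{\alpha u_k^2}$ is bounded in $L^s$ for some $s>1$. For
$\alpha<4\pi$ this is Moser's inequality. For $\alpha=4\pi$, apply (L) and
(CC) to the symmetric decreasing rearrangements of $|u_k|$, which also
form a maximizing sequence, and use equimeasurability. By the theorems of
Rellich and Vitali, a weak limit of this subsequence is an extremal. Every
extremal has norm one, because $\mathcal M_\alpha$ increases strictly
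along rays. So the convergence is strong.

\emph{Step 2: uniqueness.} If $u$ is an extremal, so is $|u|$. Thus $|u|$
is a smooth solution of $-\Delta|u|=\mu|u|e^{\alpha u^2}$ with $\mu>0$,
and it is positive by the maximum principle. As $u$ is continuous, it has
one sign, say $u>0$. By (GNN) it is radial. Hence
$\sqrt\alpha\,u=U_{\beta,\tau}$, where $\beta=\sqrt\alpha\,u(0)$ and
$4e^{-\tau}=\mu$. Positivity and the boundary condition give
$\tau=T(\beta)$, and \eqref{eq:disk} gives $E(\beta)=\alpha/(4\pi)\leq1$.
By Corollary~\ref{cor:level}, this determines $\beta$. The extremals are
therefore $\pm u_\alpha$, where
\[
 u_\alpha=\alpha^{-1/2}U,\qquad U:=U_{\beta,T(\beta)}.
\]
Since $w_\beta'>0$ on $[T(\beta),\infty)$, we have $U_r<0$ on $(0,1]$.

By Step~1, condition (a) of Lemma~\ref{lem:hilbert} holds. The Hessian of
$\mathcal M_\alpha$ at the bounded function $u_\alpha$ is compact by
Rellich's theorem. It remains to verify (b). We must show that
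$\varphi=0$ whenever $\varphi\in H_0^1(D)$ satisfies, for a constant $c$,
\begin{equation}\label{eq:kernel}
 -\Delta\varphi-V\varphi=c\,Ue^{U^2},\qquad
 \int_D\nabla U\cdot\nabla\varphi=0,
\end{equation}
where now $V:=\mu(1+2U^2)e^{U^2}$. Such a $\varphi$ is smooth on $\bar D$.

\emph{Step 3: nonradial modes.} Let $\varphi_k(r)$ be a sine or cosine
coefficient of $\varphi$ of order $k\geq1$. It vanishes at $0$ and $1$,
and it solves $(r\varphi_k')'=(k^2/r-rV)\varphi_k$. The function
$g=-U_r$ solves the same equation with $k=1$ and is positive on $(0,1]$.
If $\varphi_k\not\equiv0$, then after a change of sign $\varphi_k>0$ on an
interval $(r_1,r_2)$ at whose ends it vanishes. Then
$\varphi_k'(r_1)\geq0>\varphi_k'(r_2)$, so
\[
 0>\bigl[r(g\varphi_k'-g'\varphi_k)\bigr]_{r_1}^{r_2}
 =(k^2-1)\int_{r_1}^{r_2}\frac{g\varphi_k}r\dd r\geq0,
\]
which is absurd. Hence $\varphi$ is radial.

\emph{Step 4: the radial mode.} Differentiating \eqref{eq:disk} at
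$(\beta,T(\beta))$ gives
\[
 (-\Delta-V)\partial_\beta U_{\beta,\tau}=0,\qquad
 (-\Delta-V)\partial_\tau U_{\beta,\tau}=-\mu Ue^{U^2}.
\]
A smooth radial solution of the homogeneous equation is determined by its
value at the origin, where $\partial_\beta U_{\beta,\tau}=1$. Hence
$\varphi=c_1\partial_\beta U_{\beta,\tau}+c_2\partial_\tau U_{\beta,\tau}$
for some constants $c_1,c_2$. The condition $\varphi(1)=0$ reads
$c_2=c_1T'(\beta)$, so
$\varphi=c_1\frac{\mathrm d}{\mathrm d\beta}U_{\beta,T(\beta)}$. By
\eqref{eq:disk} and \eqref{eq:kernel},
\[
 0=\int_D\nabla U\cdot\nabla\varphi=2\pi c_1E'(\beta).
\]
Theorem~\ref{thm:slope} gives $c_1=0$, and so $\varphi=0$.

Lemma~\ref{lem:hilbert} now yields nondegeneracy, the stability estimate
and the optimality of the power. Finally,
$\MT_{4\pi}=e^{\mathsf K_2}=e^{\mathsf J_2}$ by Theorem~\ref{thm:A}.
\end{proof}

\begin{remark}
Let $\beta$ be as in Step~2 and $T=T(\beta)$. The substitution
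$t=T-2\log r$ and \eqref{eq:integrals} give
$\MT_\alpha=e^Tx_\beta(T)=1+e^Tw_\beta'(T)^2$. For $\alpha=4\pi$ this is
the expression quoted in the introduction.
\end{remark}

\end{document}
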